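\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\sH}{\mathsf H}
\newcommand{\bG}{\mathbf G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Quenched exponent for an arbitrary spatial covariance]{Quenched Lyapunov exponent and phase transition for the parabolic Anderson model with an arbitrary spatial covariance}
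\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the parabolic Anderson model on $\RR^\ell$ with a Gaussian noise that is white in time and homogeneous in space. The spatial covariance $\gamma$ may be singular, change sign or decay arbitrarily slowly. Let $\cE_2(\gamma)$ be the growth rate of the second moment and $\cL(\gamma)$ the quenched rate of decay of the solution. We first prove that $c\,\cE_2(c\gamma)\le\cL(\gamma)\le\frac12\cE_2(\gamma)$, where $c>0$ depends only on $\ell$. In dimension one, and in dimension two when $\gamma\ge0$, the two exponents are comparable with absolute constants. We deduce that a phase with zero quenched exponent exists if and only if $\gamma$ satisfies a Hardy inequality, and we locate the critical noise intensity up to a dimensional factor. Finally, we show that mollified solutions vanish when the noise is too rough for a second moment theory. On the line this gives an exact existence criterion, which fails for the fractional noise precisely when $H\le\frac14$.
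\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the It\^o equation
\begin{equation}\label{eq:she}
\frac{\partial u}{\partial t}=\frac12\Delta u+u\dot W,\qquad u(0,\cdot)=1,
\end{equation}
on $\RR_+\times\RR^\ell$, $\ell\ge1$. The centered Gaussian noise $W$ is white in time. Its spatial covariance $\gamma$ is the inverse Fourier transform of a symmetric, nonnegative, tempered measure $\mu$, so that
\[
\EE[W(\phi)W(\psi)]=\frac1{(2\pi)^\ell}\int_0^\infty\!\!\int_{\RR^\ell}\cF\phi(s,\xi)\overline{\cF\psi(s,\xi)}\,\mu(d\xi)\,ds .
\]
There is a unique square integrable mild solution under each of the following hypotheses.
\begin{enumerate}[leftmargin=1.4cm]
\item[(H.0)] $\mu$ is finite, so that $\gamma$ is bounded and continuous.
\item[(H.1)] $\ell=1$ and $\mu$ has a density $f$ with $f(\xi+\eta)\le C(f(\xi)+f(\eta))$ and $\int f(\xi)^2(1+\xi^2)^{-1}d\xi<\infty$.
\item[(H.2)] $\gamma$ is a nonnegative locally integrable function, or $\delta_0$ when $\ell=1$, and $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$.
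\end{enumerate}
The last two are the hypotheses of Huang, L\^e and Nualart \cite{HLN}. They cover the Riesz kernels and the fractional noise $f(\xi)=|\xi|^{1-2H}$ with $\frac14<H\le\frac12$. The Lyapunov exponents of all integer moments are computed in \cite[Theorem 1.2]{HLN}. For the second moment, after removal of the center of mass, the result is
\begin{equation}\label{eq:E2}
\lim_{t\to\infty}\frac1t\log\EE u(t,x)^2=\cE_2(\gamma):=\sup_{\|g\|_2=1}\Big(\langle\gamma,g^2\rangle-\int_{\RR^\ell}|\nabla g|^2dx\Big),
\end{equation}
where $g$ runs over real Schwartz functions. Under (H.0) this is classical \cite[Theorem 4.1.6]{XC}. The supremum defines $\cE_2(\gamma)\in[0,\infty]$ for every tempered $\mu$.

Moments are produced by rare high peaks. The typical size of the solution is described instead by the quenched exponent
\[
\cL(\gamma)=\limsup_{t\to\infty}\Big(-\frac1t\,\EE\log u(t,x)\Big)\ge0 .
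\]
Under (H.0) the limit exists, and $-\cL(\gamma)$ is the almost sure free energy of the Brownian directed polymer \cite{RT}. The inequality $\cL(\gamma)>0$ is known as very strong disorder. There is no usable formula for $\cL(\gamma)$, and a basic problem is to decide for which noises $\cL(\lambda\gamma)$ is positive at every intensity $\lambda>0$, and how large it is.

This problem has been treated one class of noises at a time. For independent environments on the lattice, positivity was proved by Comets and Vargas \cite{CV} in dimension one and by Lacoin \cite{La10} in dimension two. The two-dimensional estimate was sharpened by Berger and Lacoin \cite{BL}, Berger, Caravenna and Turchi \cite{BCT}, and Berger and Nakajima \cite{BN}. Lacoin \cite{La11} considered covariances of order $|x|^{-\theta}$ and found the threshold $\theta=2$. More recently, Berger and Cottini \cite{BC} studied critical correlations in the plane, and Cao, Rang and Wu \cite{CRW} studied product and radial covariances. Our main result requires no information on the shape, the decay or the sign of $\gamma$.

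\begin{theorem}\label{thm:main}
For every $\ell\ge1$ there is a constant $c\in(0,1]$, depending only on $\ell$, such that under {\rm(H.0)}, {\rm(H.1)} or {\rm(H.2)},
\begin{equation}\label{eq:main}
c\,\cE_2(c\gamma)\le\cL(\gamma)\le\tfrac12\cE_2(\gamma).
\end{equation}
If $\ell=1$, or if $\ell=2$ and $\gamma\ge0$, then
\begin{equation}\label{eq:mainlow}
c\,\cE_2(\gamma)\le\cL(\gamma)\le\tfrac12\cE_2(\gamma).
\end{equation}
\end{theorem}

The upper bound is an equality when $\gamma$ is constant. It follows quickly from a known Gaussian convexity \cite{AC,WKC}, which has been applied to polymers by Liu and Xie \cite{LX}. The content of the theorem is the lower bound, which we obtain from an estimate valid at all times.

\begin{theorem}\label{thm:frac}
There are constants $c,C>0$, depending only on $\ell$, such that under {\rm(H.0)}, {\rm(H.1)} or {\rm(H.2)}, for every $t>0$ and every probability measure $\nu$ supported in a ball of radius $\sqrt t$,
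\begin{equation}\label{eq:frac}
\EE\Big(\int u(t,x)\,\nu(dx)\Big)^{1/2}\le C\exp\{-c\,t\,\cE_2(c\gamma)\}.
\end{equation}
If $\ell=1$, or if $\ell=2$ and $\gamma\ge0$, then $\cE_2(c\gamma)$ can be replaced by $\cE_2(\gamma)$.
\end{theorem}

We turn to the phase transition. Let $K(\gamma)\in[0,\infty]$ be the best constant in the Hardy inequality
\begin{equation}\label{eq:hardy}
\langle\gamma,g^2\rangle\le K(\gamma)\int_{\RR^\ell}|\nabla g|^2dx,\qquad g\in\mathcal S(\RR^\ell),
\end{equation}
and let $u_\lambda$ be the solution for the covariance $\lambda\gamma$.

\begin{theorem}\label{thm:phase}
Assume {\rm(H.0)}, {\rm(H.1)} or {\rm(H.2)}, and $\mu\ne0$. With a constant $C$ depending only on $\ell$, the following statements hold.
\begin{enumerate}[\rm(i)]
\item If $\lambda K(\gamma)\le1$, then $\cL(\lambda\gamma)=\cE_2(\lambda\gamma)=0$.
\item If $\lambda K(\gamma)>C$, then $\cL(\lambda\gamma)>0$, and $\EE u_\lambda(t,x)^p$ grows exponentially in $t$ for every real $p>1$.
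\item If $\ell\le2$, then $K(\gamma)=\infty$.
\end{enumerate}
In particular, $\cL(\lambda\gamma)$ vanishes for some $\lambda>0$ if and only if $K(\gamma)<\infty$.
\end{theorem}

Since the constants in Theorem \ref{thm:frac} do not depend on the noise, the theorem also applies to the removal of a mollification. Let $p_t$ be the heat kernel of $\frac12\Delta$, let $W_\ep=p_\ep*W$, and let $\gamma_\ep$ be the covariance of $W_\ep$. Its spectral measure $e^{-\ep|\xi|^2}\mu(d\xi)$ is finite.

\begin{theorem}\label{thm:exist}
Let $\mu$ be any spectral measure, let $t>0$, and let $u_0,\varphi\ge0$ be continuous with compact support. Let $u_\ep$ solve the equation driven by $W_\ep$ with initial condition $u_0$, and put $X_\ep=\int u_\ep(t,x)\varphi(x)dx$.
\begin{enumerate}[\rm(i)]
\item If $\cE_2(\gamma)<\infty$, then $X_\ep$ converges in $L^2(\Omega)$ as $\ep\downarrow0$. The limit has mean $\int(p_t*u_0)\varphi\,dx$.
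\item If $\cE_2(c\gamma)=\infty$, with $c$ as in Theorem \ref{thm:frac}, then $X_\ep\to0$ in probability. If $\ell=1$, or if $\ell=2$ and $\gamma\ge0$, it suffices that $\cE_2(\gamma)=\infty$.
\item If $\ell=1$, then $\cE_2(\gamma)<\infty$ if and only if
\begin{equation}\label{eq:crit1}
\int_\RR\frac{\mu([\xi,\xi+1])^2}{1+\xi^2}\,d\xi<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

Some comments on these results follow.

\smallskip\noindent\textbf{1.} The Hardy constant is well understood. For $\gamma\ge0$ and $\ell\ge3$, it lies between $S$ and $4S$, where $S$ is the supremum of $\int_F\gamma\,dx/\mathrm{cap}(F)$ over compact sets $F$ \cite[Chapter 2]{Ma}. For potentials of variable sign see \cite{MV}. Thus, for $\gamma\ge0$, a capacity determines the critical intensity of the polymer up to a dimensional factor.

\smallskip\noindent\textbf{2.} In the plane $\cE_2(\lambda\gamma)$ can be exponentially small in $1/\lambda$, so \eqref{eq:mainlow} is much more precise than \eqref{eq:main}. It gives the order of the free energy for every nonnegative covariance. For short range $\gamma$ it is a Gaussian, continuous counterpart of the estimates in \cite{BCT,BN}. One should not expect \eqref{eq:mainlow} for $\ell\ge3$, where the second moment threshold of lattice models differs from the quenched one \cite{BGH}. We do not know whether \eqref{eq:mainlow} holds for $\ell=2$ when $\gamma$ changes sign.

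\smallskip\noindent\textbf{3.} Theorem \ref{thm:phase} amends two statements in the arXiv version of \cite{HLN}, neither of which is used below. Theorem 1.7 there says that under (H.2) the moments have a phase transition only if $\int|\xi|^{-2}\mu(d\xi)<\infty$. For $\gamma(x)=(1+|x|^2)^{-1}$ and $\ell\ge3$ this integral diverges, but $K(\gamma)\le4(\ell-2)^{-2}$; compare \cite{MT}. Theorem 1.8 there predicts a phase transition for $\ell=1$ and $f(\xi)=\min(1,\xi^2)$, which is excluded by part (iii).

\smallskip\noindent\textbf{4.} For the fractional noise, \eqref{eq:crit1} holds exactly when $H>\frac14$. So this restriction is not a defect of the $L^2$ method: for $H\le\frac14$, the mollified solutions lose all their mass at every fixed intensity. Intensities that tend to zero with $\ep$ are studied in \cite{Ha,GT}.

\medskip
The difficulty is that a large second moment may be due to very rare events. We use the two-particle problem to define the strength of the noise at each time scale, and we stop at the first scale where this strength reaches a small absolute constant. Our key estimate is that the third moment is still bounded there, whatever $\gamma$ is. It rests on Faddeev's expansion, with weights in the spirit of the work on planar point interactions \cite{DFT,GQT}, and on positivity in both physical and Fourier variables. The fluctuations at this scale are therefore seen with a probability bounded from below. We amplify this probability by splitting the noise into independent copies or, in the plane, by recurrence. We conclude with the fractional moment and coarse graining method of \cite{CV,La10}. The use of third moments near the critical scale, in order to detect a size-biased environment, goes back to \cite{BL,BCT} for independent planar environments.

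Section \ref{sec:prel} fixes the notation and collects some inequalities. Sections \ref{sec:two} and \ref{sec:three} treat two and three particles. The amplification is carried out in Section \ref{sec:amp} for a general dimension and in Section \ref{sec:plane} for the plane. Theorems \ref{thm:main} and \ref{thm:frac} are proved in Section \ref{sec:proof}, and Theorems \ref{thm:phase} and \ref{thm:exist} in Section \ref{sec:phase}. Two auxiliary lemmas are placed in an appendix, Section \ref{sec:app}.

\section{Preliminaries}\label{sec:prel}

Up to the end of Section \ref{sec:plane} we assume (H.0). The letters $c,C$ denote positive constants that depend at most on $\ell$ and may change from line to line.

Wide Gaussian test functions show that $\cE_2(\gamma)\ge0$. Hence the convex function $\lambda\mapsto\cE_2(\lambda\gamma)$ is nondecreasing on $[0,\infty)$. Also, for every tempered $\mu$,
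\begin{equation}\label{eq:Eeps}
\cE_2(\gamma_\ep)\le\cE_2(\gamma),\qquad\lim_{\ep\downarrow0}\cE_2(\gamma_\ep)=\cE_2(\gamma),
\end{equation}
because $\gamma_\ep$ is an average of translates of $\gamma$ and converges to $\gamma$ in $\mathcal S'$.

\subsection{Feynman-Kac functionals}
For a continuous path $\omega$, put
\[
e_t(\omega)=\exp\Big\{\int_0^tW(dr,\omega_r)-\frac t2\gamma(0)\Big\},
\]
so that $\EE\prod_je_t(\omega^j)=\exp\{\sum_{i<j}\int_0^t\gamma(\omega^i_r-\omega^j_r)dr\}$. Let $B$ be a standard Brownian motion, independent of $W$, with expectation $E_B$. For a finite measure $\nu$ define
\[
\nu_t(F)=\int\nu(dx)\,E_B\big[e_t(x+B)\one_F(x+B_t)\big],\qquad Z_t(\nu)=\nu_t(\RR^\ell).
\]
The process $Z_t(\nu)$ is a positive martingale. By the Feynman-Kac formula and time reversal, $Z_t(\nu)$ has the law of $\int u(t,x)\nu(dx)$. Given the noise up to time $t$, the measure $\nu_{t+s}$ is distributed as the evolution of $\nu_t$ during time $s$.

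The $n$th moments are governed by the semigroup of $L_n=\frac12\Delta+\sum_{i<j}\gamma(x^i-x^j)$ on $L^2(\RR^{n\ell})$. We write $\cE_n(\gamma)$ for the top of its spectrum; for $n=2$ this agrees with \eqref{eq:E2}. Replacing $\gamma$ by $r^2\gamma(r\,\cdot)$ amounts to the change of variables $(t,x)\mapsto(r^2t,rx)$, and it multiplies $\cE_n$ by $r^2$.

\subsection{Positivity in Fourier variables}
For bounded operators on $L^2$, write $A\preceq A'$ if $A'-A$ preserves the functions with nonnegative Fourier transform. Products of operators $\succeq0$ respect this order, and
\[
0\preceq A\preceq A'\quad\Longrightarrow\quad\|A\|\le\|A'\| .
\]
Multiplication by $\gamma$ is $\succeq0$. We identify a function of the Fourier variable $k$ with the corresponding multiplier, so nonnegative functions of $k$ are $\succeq0$ as well.

The following form of positivity is a variant of \cite[Lemma 4.1]{HLN}.

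\begin{lemma}\label{lem:shift}
If $X$ is a continuous centered Gaussian process in $\RR^\ell$ and $h$ is a continuous path, then
\[
\Big|E\exp\Big\{\int_0^s\gamma(X_r+h_r)dr\Big\}-1\Big|\le E\exp\Big\{\int_0^s\gamma(X_r)dr\Big\}-1 .
\]
\end{lemma}
\begin{proof}
Expand the exponential and write each $\gamma$ as a Fourier integral. The integrands are of the form $E[e^{i\sum_q\xi_q\cdot X_{r_q}}]\,e^{i\sum_q\xi_q\cdot h_{r_q}}$. The first factor is positive and the second has modulus one.
\end{proof}

\subsection{Two Gaussian inequalities}
We shall use Kahane's inequality \cite{Ka}. Let $X_1,X_2$ be measurable centered Gaussian fields, indexed by a probability space with measure $m$, with bounded covariances $K_1\le K_2$ pointwise. Then
\begin{equation}\label{eq:kahane}
\EE\Big(\int e^{X_2(a)-\frac12K_2(a,a)}m(da)\Big)^{1/2}\le\EE\Big(\int e^{X_1(a)-\frac12K_1(a,a)}m(da)\Big)^{1/2}.
\end{equation}
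The second inequality is a case of the convexity in \cite{AC,WKC}. We include its short proof.

\begin{lemma}\label{lem:conv}
We have $-\EE\log u(t,x)\le\frac12\log\EE u(t,x)^2$.
\end{lemma}
\begin{proof}
Let $F$ be convex and Lipschitz on $\RR^n$, and let $w$ be a Brownian motion in $\RR^n$. By the variational formula of \cite{BD},
\[
\log Ee^{F(w_1)}=\sup_aE\Big[F\Big(w_1+\int_0^1a\Big)-\frac12\int_0^1|a|^2\Big],
\]
the supremum being over adapted square integrable drifts. Use $F(w_1+\int a)\le\frac12F(w_1)+\frac12F(w_1+2\int a)$, and then the same formula for $2F$ with the drift $2a$. This gives
\[
\log Ee^{F(w_1)}\le\tfrac12EF(w_1)+\tfrac14\log Ee^{2F(w_1)} .
\]
Apply this to $\log S_n$, where $S_n=\frac1n\sum_{i\le n}e_t(B^i)$, conditionally on independent Brownian paths $B^1,\dots,B^n$. The left side is then zero. Averaging over the paths and using Jensen's inequality twice, we get
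\[
\EE\log Z_t(\delta_0)\ge\EE\log S_n\ge-\tfrac12\log\EE S_n^2 .
\]
Finally, $\EE S_n^2\to\EE Z_t(\delta_0)^2$ as $n\to\infty$.
\end{proof}

\section{The two-particle operator and its critical scale}\label{sec:two}

Let $\sH=\Delta+\gamma$ on $L^2(\RR^\ell)$. The top of its spectrum is $\cE_2=\cE_2(\gamma)$. For $z>0$ introduce the multipliers
\[
G_z=\frac1{z+|k|^2},\qquad D_z=(G_z-G_{2z})^{1/2}.
\]
They satisfy
\begin{equation}\label{eq:D}
\sqrt{z/2}\,G_z\le D_z\le\sqrt z\,G_z,\qquad D_z(k)\ge\tfrac18z^{-1/2}\quad\text{for }|k|^2\le4z .
\end{equation}

Let $z>\cE_2$. The form bounds $\gamma\le\cE_2-\Delta$ and $\gamma\le\gamma(0)$ imply $\gamma\le\theta(z-\Delta)$ for some $\theta<1$. The operator $G_z^{1/2}\gamma G_z^{1/2}$ is self-adjoint and $\succeq0$, so its norm is the top of its spectrum, which is at most $\theta$. Consequently the series
\[
T(z)=\sum_{m\ge0}\gamma(G_z\gamma)^m
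\]
converges in norm, and
\begin{equation}\label{eq:res}
(z-\sH)^{-1}=G_z+G_zT(z)G_z .
\end{equation}
The operator $T(z)$ is self-adjoint, and $0\preceq\gamma\preceq T(z')\preceq T(z)$ for $z\le z'$. Substitute $G_z=G_{2z}+D_z^2$ in the series and split at the first, or at the last, factor $D_z^2$. This yields
\begin{equation}\label{eq:flow}
T(z)-T(2z)=T(2z)D_z^2T(z)=T(z)D_z^2T(2z).
\end{equation}
We measure the strength of the noise at the time scale $1/z$ by
\[
\beta(z)=\|D_zT(z)D_z\| .
\]

\begin{definition}
Let $0<\kappa\le10^{-4}$. The covariance $\gamma$ is \emph{$\kappa$-normalized} if $\cE_2(\gamma)\le\frac12$, $\beta(1)=\kappa$, and $\beta(z)\le\kappa$ for all $z\ge1$.
\end{definition}

\begin{lemma}\label{lem:scale}
If $\cE_2(\gamma)>0$, there is $z_*\ge\cE_2(\gamma)$ such that $z_*^{-1}\gamma(z_*^{-1/2}\,\cdot)$ is $\kappa$-normalized.
\end{lemma}
\begin{proof}
The function $\beta$ is continuous on $(\cE_2,\infty)$ and tends to zero at infinity. By \eqref{eq:D} and \eqref{eq:res},
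\[
\beta(z)\ge\frac z2\big\|(z-\sH)^{-1}-G_z\big\|\ge\frac z2\Big(\frac1{z-\cE_2}-\frac1z\Big)=\frac{\cE_2}{2(z-\cE_2)} .
\]
So there is a largest $z_*>\cE_2$ with $\beta(z_*)=\kappa$, and $\cE_2\le2\kappa z_*$. Replacing $\gamma$ by $r^2\gamma(r\,\cdot)$ replaces $\beta(z)$ by $\beta(z/r^2)$. Take $r=z_*^{-1/2}$.
\end{proof}

The number $\beta(z)$ only tests $T(z)$ at momenta of order $\sqrt z$. The next proposition gives bounds at much larger momenta, and on small balls away from the origin. We write $\one_{k_0,r}$ for the indicator of $\{|k-k_0|<r\}$.

\begin{proposition}\label{prop:T}
Let $\gamma$ be $\kappa$-normalized, let $z\ge1$, and put $z_n=2^nz$. For all integers $n,n'\ge0$,
\begin{equation}\label{eq:T1}
\|D_{z_n}T(z)D_{z_{n'}}\|\le2\sqrt\kappa\;2^{(n+n')/16}.
\end{equation}
If moreover $1\le r\le\sqrt z$ and $|k_0|\le\sqrt z$, then
\begin{equation}\label{eq:T2}
\|D_{z_n}T(z)\one_{k_0,r}\|\le C\sqrt\kappa\;2^{n/16}\,r,
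\end{equation}
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
\textit{Step 1:} Let $y\ge1$ and let $f\ge0$ be a bounded multiplier. By \eqref{eq:flow},
\[
T(2y)D_y^2T(2y)\preceq T(y)-T(2y)\preceq T(y)-\gamma .
\]
Hence $\|D_yT(2y)f\|^2\le\|f(T(y)-\gamma)f\|$. The second identity in \eqref{eq:flow} gives $\|D_yT(y)f\|\le(1+\beta(y))\|D_yT(2y)f\|$. Therefore
\begin{equation}\label{eq:step1}
\|D_yT(y)f\|\le2\,\|f(T(y)-\gamma)f\|^{1/2}.
\end{equation}
For $1\le x\le y$ we have $T(y)-\gamma\preceq T(x)$, so the choice $f=D_x$ yields
\begin{equation}\label{eq:step1a}
\|D_yT(y)D_x\|\le2\sqrt\kappa .
\end{equation}

\textit{Step 2:} We claim that for $1\le r\le\sqrt y$ and $|k_0|\le\sqrt y$,
\begin{equation}\label{eq:step2}
\|D_yT(y)\one_{k_0,r}\|\le C\sqrt\kappa\,r .
\end{equation}
Put $\Psi=G_y(T(y)-\gamma)G_y=(y-\sH)^{-1}-G_y-G_y\gamma G_y$. With $A_s=\int_0^s\gamma(x+\sqrt2B_v)dv$, the Feynman-Kac formula reads
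\[
\Psi h(x)=\int_0^\infty e^{-ys}E_B\big[(e^{A_s}-1-A_s)\,h(x+\sqrt2B_s)\big]ds .
\]
Thus $\Psi$ preserves positivity in the physical variable, whatever the sign of $\gamma$. The multiplier $q_{k_0}=e^{-|k-k_0|^2/r^2}$ satisfies $|q_{k_0}h|\le q_0|h|$ pointwise in that variable. It follows that $\|q_{k_0}\Psi q_{k_0}\|\le\|q_0\Psi q_0\|$. As functions of $k$,
\[
\one_{k_0,r}\le Cy\,G_y\,q_{k_0},\qquad y\,G_y\,q_0\le Cr\,D_{r^2}.
\]
Since $0\preceq T(y)-\gamma\preceq T(r^2)$, we obtain
\[
\|\one_{k_0,r}(T(y)-\gamma)\one_{k_0,r}\|\le Cy^2\|q_0\Psi q_0\|\le Cr^2\beta(r^2)\le C\kappa r^2 .
\]
Now \eqref{eq:step2} follows from \eqref{eq:step1}.

\textit{Step 3:} For $m\le n$ put $a_{n,m}=\|D_{z_n}T(z_m)D_{z_m}\|$ and $S_{n,m}=1+\sum_{m\le i<n}a_{n,i}$. Summing \eqref{eq:flow} gives
\[
T(z_m)\preceq T(z_n)+\sum_{m\le i<n}T(z_i)D_{z_i}^2T(z_i).
\]
Hence, for every bounded multiplier $f\ge0$,
\begin{equation}\label{eq:step3}
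\|D_{z_n}T(z_m)f\|\le S_{n,m}\max_{m\le i\le n}\|D_{z_i}T(z_i)f\| .
\end{equation}
With $f=D_{z_m}$ and \eqref{eq:step1a}, this gives $a_{n,m}\le2\sqrt\kappa\,S_{n,m}$. For $m<n$ we have $S_{n,m}=S_{n,m+1}+a_{n,m}$, and $1-2\sqrt\kappa\ge2^{-1/16}$. By downward induction on $m$,
\[
S_{n,m}\le2^{(n-m)/16},\qquad a_{n,m}\le2\sqrt\kappa\;2^{(n-m)/16}.
\]
Take $m=0$ in \eqref{eq:step3}. The choice $f=\one_{k_0,r}$ and \eqref{eq:step2} give \eqref{eq:T2}. For $f=D_{z_{n'}}$, the norm $\|D_{z_i}T(z_i)f\|$ equals $a_{n',i}$ if $i\le n'$, and is bounded by \eqref{eq:step1a} if $i\ge n'$. This gives \eqref{eq:T1}.
\end{proof}

\section{The third moment at the critical scale}\label{sec:three}

\begin{proposition}\label{prop:three}
There is an absolute constant $\kappa\in(0,10^{-4}]$ such that $\cE_3(\gamma)\le1$ for every $\kappa$-normalized $\gamma$.
\end{proposition}

\begin{proof}
After removing the center of mass, we work in $L^2(\{p_1+p_2+p_3=0\})$, where $p_i\in\RR^\ell$ is the momentum of particle $i$. Put
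\[
\bG=\Big(1+\frac12\sum_i|p_i|^2\Big)^{-1},\qquad\langle p_i\rangle=\Big(1+\frac34|p_i|^2\Big)^{1/2}.
\]
Let $V_i$ be the interaction between the two particles other than $i$, and let $V=V_1+V_2+V_3$. The operator $V_i$ conserves $p_i$. On the fiber where $p_i$ is fixed, use as variable the relative momentum $k$ of the other two particles, whose momenta are then $\pm k-p_i/2$. On this fiber $V_i=\gamma$ and $\bG=G_z$, with $z=\langle p_i\rangle^2\ge1$. So $T_i=\sum_{m\ge0}V_i(\bG V_i)^m$ acts on it as $T(z)$.

For $i\ne j$ introduce the weights
\[
\Theta_{ij}=\bG^{1/2}\,\langle p_i\rangle^{1/4}\langle p_j\rangle^{-1/4}.
\]
Then $\bG=\Theta_{ij}\Theta_{ji}$. Also $\bG\le\Theta_{ij}$, because $\bG^{1/2}\le\langle p_j\rangle^{-1}$.

\textit{Step 1:} We show that, with an absolute constant $C_0$,
\begin{equation}\label{eq:sand}
\|\Theta_{ij}T_i\Theta_{ij'}\|\le C_0\sqrt\kappa\qquad\text{for }j,j'\ne i .
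\end{equation}
It suffices to argue on one fiber. There,
\[
\Theta_{ij}=(z+|k|^2)^{-1/2}\,z^{1/8}\,\Big(1+\frac34|k-k_0|^2\Big)^{-1/8},
\]
where $k_0=\pm p_i/2$ and so $|k_0|\le\sqrt z$.

Suppose that $|k-k_0|\ge\sqrt z$. Then $\Theta_{ij}\le Cz^{1/8}(z+|k|^2)^{-5/8}$. By \eqref{eq:D}, this is at most $C2^{-n/8}D_{z_n}$ when $z_n\le z+|k|^2<z_{n+1}$. If instead $|k-k_0|<\sqrt z$, we decompose with the radii $r_m=2^{-m}\sqrt z$, keeping those $m\ge0$ for which $r_m\ge1$. Altogether,
\begin{equation}\label{eq:decomp}
\Theta_{ij}\le C\sum_{n\ge0}2^{-n/8}D_{z_n}+C\sum_m2^{m/4}F_m,\qquad F_m=z^{-1/2}\one_{k_0,r_m}.
\end{equation}
The same holds for $\Theta_{ij'}$, with functions $F'_m$ whose center may be different. By \eqref{eq:T2},
\[
\|D_{z_n}T(z)F_m\|\le C\sqrt\kappa\;2^{n/16}\,2^{-m},
\]
and likewise for $F'_m$. Since $F_m,F'_m\le8D_z$, we also get
\[
\|F_mT(z)F'_{m'}\|\le C\sqrt\kappa\;2^{-\max(m,m')}\le C\sqrt\kappa\;2^{-(m+m')/2}.
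\]
Insert \eqref{eq:decomp} on both sides of $T(z)$, and use these two bounds and \eqref{eq:T1}. All the series converge, and \eqref{eq:sand} follows.

\textit{Step 2:} Expand $V$ in the Born series and group equal consecutive indices. All terms are $\succeq0$, so on nonnegative functions of the momenta we have the Faddeev expansion
\[
\sum_{m\ge0}\bG(V\bG)^m=\bG+\sum_{m\ge1}\ \sum_{i_1\ne i_2,\ \dots,\ i_{m-1}\ne i_m}\bG\,T_{i_1}\bG\,T_{i_2}\cdots T_{i_m}\bG .
\]
Between $T_i$ and $T_j$ write $\bG=\Theta_{ij}\Theta_{ji}$, and at the two ends use $\bG\le\Theta_{ij}$. By \eqref{eq:sand}, each of the $3\cdot2^{m-1}$ terms of order $m$ has norm at most $(C_0\sqrt\kappa)^m$. Choose $\kappa$ with $2C_0\sqrt\kappa<1$. The right side then converges in norm.

Let $\mathbf K=\bG^{1/2}V\bG^{1/2}$. We have shown that $\sum_m|\langle h,\mathbf K^mh\rangle|<\infty$ for every $h$ in the range of $\bG^{1/2}$, which is dense. By the spectral theorem, $\|\mathbf K\|\le1$. This means that $V\le\bG^{-1}$ as quadratic forms, that is, $\cE_3(\gamma)\le1$.
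\end{proof}

From now on $\kappa$ has this value, and we simply say \emph{normalized}. Let $B_{0,s+2}$ be a Brownian bridge from $0$ to $0$ on $[0,s+2]$. Let $\QQ$ be the law of its middle part $(B_{0,s+2}(1+r))_{0\le r\le s}$, and define
\[
Y=\int e_s(\omega)\,\QQ(d\omega),\qquad\EE Y=1 .
\]

\begin{proposition}\label{prop:Y}
There are constants $s_0,c,C$, depending only on $\ell$, with the following property. For every normalized $\gamma$ there is $s\in(0,s_0]$ such that
\[
\Var Y\ge c,\qquad\EE Y^3\le C,\qquad\EE|Y-1|\ge c .
\]
\end{proposition}

\begin{proof}
Write $D_1=D'+D''$, where $D'=D_1\one_{\{1+|k|^2<2^J\}}$. By \eqref{eq:D}, $D''\le C\sum_{n\ge J}2^{-n/2}D_{2^n}$. Hence \eqref{eq:T1} gives $\|D''T(1)D_1\|\le\kappa/4$ if $J$ is a large absolute constant. Since $\beta(1)=\kappa$, it follows that $\|D'T(1)D'\|\ge\kappa/2$. Now $D'\le CG_1e^{-|k|^2}$, so by \eqref{eq:res},
\[
c\le\|e^\Delta G_1T(1)G_1e^\Delta\|\le\int_0^\infty e^{-s}\,\|R_s\|\,ds,\qquad R_s=e^\Delta(e^{s\sH}-e^{s\Delta})e^\Delta .
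\]
We have $\|R_s\|\le2e^{s/2}$, because $\cE_2\le\frac12$. Therefore $\|R_s\|\ge c$ for some $s\le s_0$.

The kernel of $R_s$ is
\[
p_{2(s+2)}(x-y)\Big(E\exp\Big\{\int_1^{1+s}\gamma\Big(\sqrt2B_{0,s+2}(r)+x+\frac{r(y-x)}{s+2}\Big)dr\Big\}-1\Big).
\]
By Lemma \ref{lem:shift}, its modulus is at most $p_{2(s+2)}(x-y)\Var Y$. Hence $\Var Y\ge\|R_s\|\ge c$.

Next, by Proposition \ref{prop:three},
\[
\EE Y^3=p_{s+2}(0)^{-3}\big\langle p_1^{\otimes3},e^{sL_3}p_1^{\otimes3}\big\rangle\le p_{s+2}(0)^{-3}\|p_1\|_2^6\,e^s\le C .
\]
The last assertion follows from $(\Var Y)^2\le\EE|Y-1|\cdot\EE|Y-1|^3$.
\end{proof}

We fix this $s$ and put $b=s_0+2$. Consider Wiener measure on $[0,s]$ with Lebesgue initial distribution. With respect to it, $\QQ$ has density $p_1(\omega_0)p_1(\omega_s)/p_{s+2}(0)$, and the law of $(x+B_{2+r})_{0\le r\le s}$ has density $p_2(\omega_0-x)$. Consequently there is $c_1\in(0,1)$, depending only on $\ell$, such that
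\begin{equation}\label{eq:minor}
\mathrm{Law}\big((x+B_{2+r})_{0\le r\le s}\big)\ge c_1\QQ\qquad\text{whenever }|x|\le\sqrt\ell .
\end{equation}

\section{Amplification by independent copies of the noise}\label{sec:amp}

\begin{proposition}\label{prop:amp}
For every $\eta>0$ there are $\tau>0$ and an integer $M$, depending only on $\eta$ and $\ell$, with the following property. If $\gamma$ is normalized and the noise has covariance $M\gamma$, then $\EE Z_\tau(\nu)^{1/2}\le\eta$ for every probability measure $\nu$ on $[0,\sqrt\tau)^\ell$.
\end{proposition}

\begin{proof}
\textit{Step 1:} For a noise of covariance $\gamma$, let $\cA=\{Y>1\}$. For a path $\omega$ on $[0,s]$ put
\[
m(\omega)=\EE[e_s(\omega)\one_\cA]-\PP(\cA).
\]
By Proposition \ref{prop:Y}, $\int m\,d\QQ=\frac12\EE|Y-1|\ge2\delta$ for some $\delta=\delta(\ell)>0$. As $m\le1$, we have $\QQ(m\ge\delta)\ge\delta$.

Let $X$ be a Brownian motion with initial law $\nu$, and let $y_j\in\ZZ^\ell$ be a lattice point nearest to $X_{jb}$. Call $j$ \emph{good} if
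\[
m\big((X_{jb+2+r}-y_j)_{0\le r\le s}\big)\ge\delta .
\]
This event is determined by time $(j+1)b$. By \eqref{eq:minor}, its conditional probability given the path up to time $jb$ is at least $c_1\delta$.

Choose $J$ with $(1-c_1\delta)^J\le\eta^2/12$, and put $\tau=Jb$. Then choose $R$, independent of $\nu$, such that $\max_{j<J}|y_j|\le R$ with probability at least $1-\eta^2/12$. Outside a set of paths of probability $\eta^2/6$, there is a good $j<J$ with $|y_j|\le R$.

\textit{Step 2:} Write the noise as $W^1+\dots+W^M$, a sum of independent noises of covariance $\gamma$. Let $\cA^i_{j,y}$ be the event $\cA$ for the noise $W^i(jb+2+\cdot\,,y+\cdot)$. Let $\cD$ be the event that
\begin{equation}\label{eq:test}
\frac1M\sum_{i=1}^M\one_{\cA^i_{j,y}}\ge\PP(\cA)+\frac\delta2
\end{equation}
for some $j<J$ and some $y\in\ZZ^\ell$ with $|y|\le R$. By Chebyshev's inequality,
\[
\PP(\cD)\le\frac{J(2R+1)^\ell}{M\delta^2}.
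\]

Given the path $X$, let $\PP^X$ be the law of the noise with density $e_\tau(X)$. This density factors over $i$ and over disjoint time intervals. So under $\PP^X$ the events $\cA^i_{j,y}$, $1\le i\le M$, are independent. If $j$ is good and $y=y_j$, each has probability at least $\PP(\cA)+\delta$. In that case \eqref{eq:test} fails with probability at most $1/(M\delta^2)$. Thus
\[
\EE[Z_\tau(\nu)\one_{\cD^c}]=E_X\PP^X(\cD^c)\le\frac{\eta^2}6+\frac1{M\delta^2}.
\]
By the Cauchy-Schwarz inequality and $\EE Z_\tau(\nu)=1$,
\[
\EE Z_\tau(\nu)^{1/2}\le\PP(\cD)^{1/2}+\EE[Z_\tau(\nu)\one_{\cD^c}]^{1/2}.
\]
Both terms are at most $\eta/2$ when $M$ is large.
\end{proof}

\section{Amplification in the plane}\label{sec:plane}

In this section $\ell=2$, and $\gamma$ is nonnegative and normalized. We show that one copy of the noise is enough. The idea of accumulating the overlap of the endpoint distribution comes from \cite{CH,CSY}. Let $\square_y=y+[-\frac12,\frac12)^2$ for $y\in\ZZ^2$.

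\begin{lemma}\label{lem:block}
For every probability measure $\nu$ on $\RR^2$,
\[
\EE Z_b(\nu)^{1/2}\le1-c\sum_y\nu(\square_y)^2 .
\]
\end{lemma}
\begin{proof}
By Jensen's inequality, averaging out the noise outside the time interval $[2,2+s]$ increases the left side. Put $\pi_y=\nu(\square_y)$. By \eqref{eq:minor}, the law of the path on this interval is a mixture
\[
c_1\sum_y\pi_y\QQ_y+(1-c_1)\QQ',
\]
where $\QQ_y$ is the translate of $\QQ$ by $y$. Label each path by the component from which it is drawn. The covariance $\int_0^s\gamma(\omega_r-\omega'_r)dr$ is nonnegative. It therefore decreases if we replace it by zero, except when both paths come from the same $\QQ_y$. By \eqref{eq:kahane},
\[
\EE Z_b(\nu)^{1/2}\le\EE(1+U)^{1/2},\qquad U=c_1\sum_y\pi_y(Y_y-1),
\]
where the $Y_y$ are independent copies of $Y$. Proposition \ref{prop:Y} gives $\EE U^2\ge c\sum\pi_y^2$ and $\EE U^3\le C\sum\pi_y^3\le C\,\EE U^2$. Since $\EE U=0$,
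\[
1-\EE(1+U)^{1/2}=\frac12\EE\frac{U^2}{(1+\sqrt{1+U})^2}\ge\frac14\EE\frac{U^2}{2+U}\ge\frac{(\EE U^2)^2}{4\,\EE[U^2(2+U)]}\ge c\,\EE U^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:plane}
For every $\eta>0$ there is $\tau$, depending only on $\eta$, such that $\EE Z_\tau(\nu)^{1/2}\le\eta$ for every probability measure $\nu$ on $[0,\sqrt\tau)^2$.
\end{proposition}

\begin{proof}
Put $N_j=Z_{jb}(\nu)$, $m_j(y)=\nu_{jb}(\square_y)$ and $h_j=\EE N_j^{1/2}$. By Lemma \ref{lem:block} and the Markov property,
\begin{equation}\label{eq:dec}
h_j-h_{j+1}\ge c\,\EE[Q_jN_j^{-3/2}],\qquad Q_j=\sum_ym_j(y)^2 .
\end{equation}

\textit{Step 1:} Let $j\ge1$ and $\delta,\theta>0$, and let $\nu$ be supported in $\{|x|\le2\sqrt{jb}\}$. We claim that
\begin{equation}\label{eq:claim}
h_j\ge\delta\ \text{ and }\ \sup_y\EE m_j(y)^{1/2}\le\frac\theta{\sqrt j}\quad\Longrightarrow\quad h_j-h_{j+1}\ge\frac{c_\delta}{\theta^2j},
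\end{equation}
where $c_\delta>0$ depends only on $\delta$. Let $N'$ and $S$ be the sums of $m_j(y)$ and of $m_j(y)^{1/2}$ over $|y|\le R\sqrt j$. For $R=R(\delta)$ large we have $\EE(N_j-N')\le\delta^2/4$, and hence $\EE(N')^{1/2}\ge\delta/2$. Also $\EE S\le CR^2\theta\sqrt j$. H\"older's inequality gives $N'\le S^{2/3}Q_j^{1/3}$. Applying it again, with exponents $3,6,2$, we find
\[
\frac\delta2\le\EE\Big[S^{1/3}\big(Q_jN_j^{-3/2}\big)^{1/6}N_j^{1/4}\Big]\le(\EE S)^{1/3}\big(\EE[Q_jN_j^{-3/2}]\big)^{1/6}.
\]
Together with \eqref{eq:dec}, this proves \eqref{eq:claim}.

\textit{Step 2:} Let $h_j^0$ be the value of $h_j$ when $\nu$ is uniform on $\square_0$. Since $\EE m_j(y)\le C/j$, we may take $\theta=C$ in \eqref{eq:claim}. If $h^0_J\ge\delta$, summation gives $c_\delta\sum_{1\le j<J}1/j\le C$. Hence $h^0_J\le\rho_J$ for a sequence $\rho_J\downarrow0$ that does not depend on $\gamma$.

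\textit{Step 3:} Let $\nu$ be arbitrary, $j\ge2$ and $i=\lfloor j/2\rfloor$. Average $m_j(y)$ over the noise before time $(j-i)b$. The measure at that time is replaced by $p_{(j-i)b}*\nu$, whose density is at most $C/j$. The mass sent into $\square_y$ during time $ib$, starting from Lebesgue measure, has by time reversal the law of $N_i$ for the uniform initial measure on $\square_0$. So Jensen's inequality gives
\[
\EE m_j(y)^{1/2}\le C\rho_{\lfloor j/2\rfloor}/\sqrt j .
\]
Now let $\tau=2Jb$, let $\nu$ be supported in $[0,\sqrt\tau)^2$, and suppose that $h_{2J}>\eta$. Then \eqref{eq:claim} applies for $J\le j<2J$, with $\delta=\eta$ and $\theta=C\rho_{\lfloor J/2\rfloor}$. Summing over these $j$ gives $c_\eta\le C\rho_{\lfloor J/2\rfloor}^2$, which is false for large $J$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:frac}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:frac}]
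Assume (H.0) first. Let $\eta_0$ be the constant of Lemma \ref{lem:cg}, and let $\tau$ and $M$ be given by Proposition \ref{prop:amp} for $\eta=\eta_0$. There is nothing to prove if $\cE_2(\gamma/M)=0$. Otherwise, apply Lemma \ref{lem:scale} to $\gamma/M$, which provides $z_*\ge\cE_2(\gamma/M)$.

After rescaling, the covariance is $M$ times a normalized one. The time $t$ becomes $tz_*$, and a ball of radius $\sqrt t$ becomes a ball of radius $\sqrt{tz_*}$. Proposition \ref{prop:amp} and Lemma \ref{lem:cg} now give
\[
\EE Z_t(\nu)^{1/2}\le C\exp\Big\{-\frac{tz_*}{2\tau}\Big\}\le C\exp\Big\{-\frac{t\,\cE_2(\gamma/M)}{2\tau}\Big\}.
\]
This is \eqref{eq:frac}. If $\ell=2$ and $\gamma\ge0$, the same argument works with $M=1$, by Proposition \ref{prop:plane}. If $\ell=1$, then $\cE_2(\gamma/M)\ge c\,\cE_2(\gamma)$ by Lemma \ref{lem:line}(b).

Under (H.1) or (H.2), let $u_\ep$ be the solution driven by $W_\ep$. Its Wiener chaos kernels are those of $u$, multiplied in Fourier variables by $\prod_je^{-\ep|\xi_j|^2/2}$. Hence $u_\ep(t,x)\to u(t,x)$ in $L^2(\Omega)$, uniformly in $x$ by stationarity. Apply the result to $\gamma_\ep$, which is nonnegative if $\gamma$ is, and use \eqref{eq:Eeps}.
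\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Lower bound:} By Jensen's inequality, $\EE\log u(t,x)\le2\log\EE u(t,x)^{1/2}$. Apply Theorem \ref{thm:frac} with $\nu=\delta_x$. This proves the lower bounds, even with $\liminf$ in the definition of $\cL$.

\textit{Upper bound:} Lemma \ref{lem:conv} extends to (H.1) and (H.2) by Fatou's lemma, applied to the nonnegative variables $u_\ep-1-\log u_\ep$. Divide by $t$ and use \eqref{eq:E2}.
\end{proof}

\section{Phase transition and existence of solutions}\label{sec:phase}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
By \eqref{eq:E2} and \eqref{eq:hardy}, $\cE_2(\lambda\gamma)=0$ if and only if $\lambda K(\gamma)\le1$. Part (i) and the first assertion of (ii) follow from Theorem \ref{thm:main}. Since $\EE u_\lambda(t,x)=1$, H\"older's inequality gives, for $p>1$,
\[
\EE u_\lambda(t,x)^p\ge\big(\EE u_\lambda(t,x)^{1/2}\big)^{-2(p-1)} .
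\]
So the second assertion of (ii) follows from Theorem \ref{thm:frac}.

Part (iii) is a version of the classical weak coupling theorem \cite{Si}. Let
\[
h(x)=e^{-|x|^2},\qquad\psi_n(x)=\frac1n\sum_{i=n+1}^{2n}e^{-|x|^2/4^i}.
\]
For $\ell\le2$ we have $\|\nabla\psi_n\|_2\to0$. Indeed, when $\ell=2$, the gradients of the terms with indices $i$ and $j$ have scalar product at most $C4^{-|i-j|}$. Moreover, $\langle\gamma,\psi_nh\rangle\to\langle\gamma,h\rangle>0$. For $\eta>0$, the function $g=\psi_n+\eta h$ satisfies $\langle\gamma,g^2\rangle\ge2\eta\langle\gamma,\psi_nh\rangle$, because all the Fourier transforms involved are nonnegative. Letting $n\to\infty$ we get
\[
K(\gamma)\ge\frac{2\langle\gamma,h\rangle}{\eta\|\nabla h\|_2^2},
\]
and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
(i) By the moment formula and \eqref{eq:Eeps},
\[
\EE X_\ep^2\le e^{t\cE_2(\gamma)}\|u_0\|_2^2\,\|\varphi\|_2^2 .
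\]
In Fourier variables, the chaos kernels of $X_\ep$ are fixed functions multiplied by $\prod_je^{-\ep|\xi_j|^2/2}$. By monotone convergence, these fixed functions define an element of $L^2(\Omega)$. By dominated convergence, $X_\ep$ converges to it. The mean of $X_\ep$ does not depend on $\ep$.

(ii) The solution with initial condition $u_0$ is at most $\|u_0\|_\infty$ times the solution with initial condition $1$. Cover the support of $\varphi$ by finitely many balls of radius $\sqrt t$. Theorem \ref{thm:frac} gives
\[
\EE X_\ep^{1/2}\le C(t,u_0,\varphi)\exp\{-c\,t\,\cE_2(c\gamma_\ep)\},
\]
with $\cE_2(\gamma_\ep)$ in the two special cases. The right side tends to zero by \eqref{eq:Eeps}.

(iii) By Lemma \ref{lem:line}(c) and \eqref{eq:Eeps}, $\cE_2(\gamma)$ is finite if and only if $\|\gamma_\ep\chi_1\|_{H^{-1}}$ is bounded in $\ep$, where $\chi_1(x)=e^{-x^2}$. By monotone convergence, this means that
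\[
\int_\RR\frac{(\mu*\cF\chi_1)(\xi)^2}{1+\xi^2}\,d\xi<\infty .
\]
The Gaussian $\cF\chi_1$ is bounded below on $[-1,1]$, and above by $C\sum_ne^{-|n|}\one_{[n,n+1]}$. A translation by $n$ changes the weight $(1+\xi^2)^{-1}$ by a factor of at most $C(1+n^2)$. So the last condition is equivalent to \eqref{eq:crit1}.
\end{proof}

\section{Appendix}\label{sec:app}

Here we assume (H.0). The first lemma is the usual coarse graining step \cite{CV,La10}. It does not need any spatial independence of the noise.

\begin{lemma}\label{lem:cg}
There is $\eta_0=\eta_0(\ell)>0$ with the following property. Suppose that $\EE Z_\tau(\nu)^{1/2}\le\eta_0$ for every probability measure $\nu$ on $[0,\sqrt\tau)^\ell$. Then
\[
\EE Z_t(\nu)^{1/2}\le Ce^{-t/(2\tau)}
\]
for every $t>0$ and every probability measure $\nu$ supported in a ball of radius $\sqrt t$.
\end{lemma}
\begin{proof}
Let $C_y=\sqrt\tau\,(y+[0,1)^\ell)$ for $y\in\ZZ^\ell$. If $\nu$ is a probability measure on $C_0$, then
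\[
\EE\nu_\tau(C_y)^{1/2}\le\min\big(\eta_0,(\EE\nu_\tau(C_y))^{1/2}\big)\le\min\big(\eta_0,Ce^{-|y|}\big).
\]
Fix $\eta_0$ so small that the sum of the right side over $y$ is at most $\frac12$. The Markov property, translation invariance and the subadditivity of the square root give, for every $\nu$,
\[
\sum_y\EE\nu_{(n+1)\tau}(C_y)^{1/2}\le\frac12\sum_y\EE\nu_{n\tau}(C_y)^{1/2}.
\]
If $\nu$ is a probability measure supported in a ball of radius $\sqrt t$, then $\sum_y\nu(C_y)^{1/2}\le(2+2\sqrt{t/\tau})^{\ell/2}$. As $Z_t(\nu)^{1/2}$ is a supermartingale,
\[
\EE Z_t(\nu)^{1/2}\le2^{-\lfloor t/\tau\rfloor}\big(2+2\sqrt{t/\tau}\big)^{\ell/2}\le Ce^{-t/(2\tau)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:line}
Let $\ell=1$. Put $\chi_R(x)=e^{-x^2/R^2}$ and $N_R=\|\gamma\chi_R\|_{H^{-1}}$, where $\|f\|_{H^{-1}}^2=\langle f,G_1f\rangle$. With absolute constants:
\begin{enumerate}[\rm(a)]
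\item $\int\gamma g^2dx\le C_1N_R\|g\|_{H^1}^2$ for all $R\ge1$ and all real $g\in H^1(\RR)$;
\item $\cE_2(\lambda\gamma)\ge c\lambda^4\cE_2(\gamma)$ for $0<\lambda\le1$;
\item $cN_1-C\le\cE_2(\gamma)\le C(1+N_1)^4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $\zeta\in C_c^\infty(-1,1)$ with $\sum_n\zeta(\cdot-n)=1$. Since $|\cF(\gamma\chi_R(\cdot-n))|\le\cF(\gamma\chi_R)$, we have $\|\gamma\chi_R(\cdot-n)\|_{H^{-1}}\le N_R$. The space $H^1$ of an interval is an algebra. Therefore, uniformly in $R\ge1$,
\[
\int\gamma g^2dx\le N_R\sum_n\big\|(\zeta/\chi_R)(\cdot-n)\,g^2\big\|_{H^1}\le CN_R\sum_n\|g\|^2_{H^1(n-1,n+1)} .
\]

For (b) and (c) we may assume $\gamma\ne0$. The function $h=G_1(\gamma\chi_R)/N_R$ has a nonnegative Fourier transform and $\|h\|_{H^1}=1$. So for $0<\eta\le1$, the test function $g=\chi_R+\eta h$ satisfies
\begin{equation}\label{eq:trial}
\int\gamma g^2dx\ge2\eta N_R,\qquad\|g'\|_2^2\le\frac CR+2\eta^2,\qquad\|g\|_2^2\le CR .
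\end{equation}

(b) By scaling we may assume $\cE_2(\gamma)=2$. Then (a) shows that $N_R\ge c_0:=\min(1,1/C_1)$ for all $R\ge1$. Take $\eta=c_0\lambda/2$ and $R=C_2\lambda^{-2}$ in \eqref{eq:trial}, with $C_2$ large. This gives
\[
\lambda\int\gamma g^2dx-\|g'\|_2^2\ge\frac{c_0^2\lambda^2}4,
\]
and hence $\cE_2(\lambda\gamma)\ge c\lambda^4$.

(c) The lower bound is \eqref{eq:trial} with $\eta=R=1$. For $\lambda=(1+C_1N_1)^{-1}$, part (a) gives $\cE_2(\lambda\gamma)\le1$. The upper bound then follows from (b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} A. Auffinger and W.-K. Chen, The Parisi formula has a unique minimizer, \emph{Comm. Math. Phys.} 335 (2015).
\bibitem{BCT} Q. Berger, F. Caravenna and N. Turchi, Strong disorder for stochastic heat flow and 2D directed polymers, preprint (2025).
\bibitem{BC} Q. Berger and F. Cottini, Free energy and phase transition for 2D directed polymers with critical spatial correlations, arXiv:2608.30829.
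\bibitem{BL} Q. Berger and H. Lacoin, The high-temperature behavior for the directed polymer in dimension $1+2$, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017).
\bibitem{BN} Q. Berger and S. Nakajima, Sharp behavior of the free energy for the two-dimensional directed polymer model, arXiv:2605.30707.
\bibitem{BGH} M. Birkner, A. Greven and F. den Hollander, Collision local time of transient random walks and intermediate phases in interacting stochastic systems, \emph{Electron. J. Probab.} 16 (2011).
\bibitem{BD} M. Bou\'e and P. Dupuis, A variational representation for certain functionals of Brownian motion, \emph{Ann. Probab.} 26 (1998).
\bibitem{CRW} J. Cao, G. Rang and J. Wu, Disorder thresholds and free energy of Brownian directed polymers with product and radial spatial correlations, arXiv:2608.29501.
\bibitem{CH} P. Carmona and Y. Hu, On the partition function of a directed polymer in a Gaussian random environment, \emph{Probab. Theory Related Fields} 124 (2002).
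\bibitem{WKC} W.-K. Chen, A Gaussian convexity for logarithmic moment generating functions, preprint (2023).
\bibitem{XC} X. Chen, \emph{Random Walk Intersections: Large Deviations and Related Topics}, Amer. Math. Soc., 2010.
\bibitem{CSY} F. Comets, T. Shiga and N. Yoshida, Directed polymers in a random environment: path localization and strong disorder, \emph{Bernoulli} 9 (2003).
\bibitem{CV} F. Comets and V. Vargas, Majorizing multiplicative cascades for directed polymers in random media, \emph{ALEA} 2 (2006).
\bibitem{DFT} G. Dell'Antonio, R. Figari and A. Teta, Hamiltonians for systems of $N$ particles interacting through point interactions, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 60 (1994).
\bibitem{GT} M. Gerencs\'er and F. Toninelli, Weak coupling limit of KPZ with rougher than white noise, preprint (2024).
\bibitem{GQT} Y. Gu, J. Quastel and L.-C. Tsai, Moments of the 2D SHE at criticality, \emph{Probab. Math. Phys.} 2 (2021).
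\bibitem{Ha} M. Hairer, Renormalisation in the presence of variance blowup, preprint (2024).
\bibitem{HLN} J. Huang, K. L\^e and D. Nualart, Large time asymptotics for the parabolic Anderson model driven by spatially correlated noise, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017). Numbering refers to the arXiv version.
\bibitem{Ka} J.-P. Kahane, Sur le chaos multiplicatif, \emph{Ann. Sci. Math. Qu\'ebec} 9 (1985).
\bibitem{La10} H. Lacoin, New bounds for the free energy of directed polymers in dimension $1+1$ and $1+2$, \emph{Comm. Math. Phys.} 294 (2010).
\bibitem{La11} H. Lacoin, Influence of spatial correlation for directed polymers, \emph{Ann. Probab.} 39 (2011).
\bibitem{LX} Z. Liu and Z. Xie, Moments comparison inequalities for critical 2d stochastic heat flow, polymers and GMC, arXiv:2609.12820.
\bibitem{Ma} V. Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.
\bibitem{MV} V. Maz'ya and I. Verbitsky, The Schr\"odinger operator on the energy space: boundedness and compactness criteria, \emph{Acta Math.} 188 (2002).
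\bibitem{MT} C. Mueller and R. Tribe, A singular parabolic Anderson model, \emph{Electron. J. Probab.} 9 (2004).
\bibitem{RT} C. Rovira and S. Tindel, On the Brownian-directed polymer in a Gaussian random environment, \emph{J. Funct. Anal.} 222 (2005).
\bibitem{Si} B. Simon, The bound state of weakly coupled Schr\"odinger operators in one and two dimensions, \emph{Ann. Physics} 97 (1976).
\end{thebibliography}
\end{document}
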